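# Asymptotic equivalence of partially observed hypoelliptic diffusions and Euler schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a multidimensional stochastic differential equation of arbitrary order whose drift and diffusion matrix are both unknown and nonparametric. In each of $n$ periods of length $h$, only $k$ linear measurements of the path are recorded, for instance positions without velocities, positions and velocities, or local averages. Such data are in general not Markovian, and the Euler pseudo-likelihood is known to fail for them. We prove that the experiment is nevertheless globally asymptotically equivalent, in Le Cam's sense, to the fully observed Euler scheme with step $h/k$, provided that $nh^2\to0$. The measurements therefore matter only through their number. Both the step $h/k$ and the condition $nh^2\to0$ are necessary. The equivalence mapping is explicit, nonanticipating and invertible.

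*MSC.* Primary 62B15; secondary 62G20, 62M05, 60J60.

*Key words.* Le Cam equivalence, hypoelliptic diffusion, integrated diffusion, incomplete observations, Euler scheme.

## 1. Introduction

Two experiments are asymptotically equivalent if the data of each can be turned into approximate data of the other without knowledge of the parameter [Le Cam and Yang (2000)]. Every procedure in one experiment then has a counterpart in the other, with the same asymptotic risk for all bounded losses. The first nonparametric results concern regression [Brown and Low (1996)] and density estimation [Nussbaum (1996)]. Unknown variances were treated by Carter (2007) for regression and by Reiß (2011) for a Gaussian martingale observed with noise.

For a diffusion, the natural substitute is the Euler scheme, whose likelihood is explicit. Equivalence was proved for a constant diffusion coefficient by Milstein and Nussbaum (1998) and Dalalyan and Reiß (2006, 2007). Genon-Catalot and Larédo (2014) used random time changes to treat scalar diffusions with a known nonconstant coefficient, under the condition $nh^2\to0$. They left open the cases of an unknown coefficient and of a general diffusion matrix. Mariucci (2016) studied small noise, and Clément (2023) equations driven by locally stable processes. In these results the noise is nondegenerate and the whole state is observed. With hidden components, a natural discrete approximation need not be equivalent to its limit, as Wang (2002) showed for GARCH models.

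Degenerate noise and incomplete observation are common in applications. In Langevin dynamics, noise acts on the velocity and the position is recorded. In particle tracking, a camera averages the position over its exposure time [Berglund (2010)]. The Euler scheme is usually regarded as unsuitable here. It has no transition density in the hypoelliptic case, and substituting finite differences for hidden velocities underestimates the noise variance by the factor $2/3$ [Gloter (2000), Pokern, Stuart and Wiberg (2009)]. Specific estimators have therefore been developed, for example by Comte, Genon-Catalot and Rozenholc (2009), Ditlevsen and Samson (2019) and Gloter and Yoshida (2021).

The earlier results closest to ours are parametric. Gloter and Gobet (2008) proved local asymptotic mixed normality for local averages of a scalar diffusion on a fixed interval, with the same information as for point observations. Fukasawa and Ogihara (2022) extended this property to degenerate and partially observed diffusions. To our knowledge, no global or nonparametric equivalence is available for such data. We prove one for a general class of linear measurements.

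Let $r\ge0$, and let $\xi=(\xi^0,\dots,\xi^r)$, with components in $\mathbb R^d$, solve

$$d\xi^0_t=b(\xi_t)\,dt+\sigma(\xi_t)\,dW_t,\qquad d\xi^j_t=\xi^{j-1}_t\,dt\quad(1\le j\le r),\qquad \xi_0=x_0. \tag{1}$$

The point $x_0$ is known, and the functions $b,\sigma$ are unknown. For $r=1$, $\xi^1$ is a position and $\xi^0$ its velocity. A *channel* is a pair $(j,\mu)$, where $0\le j\le r$ and $\mu$ is a finite signed measure on $[0,1]$. Given $k$ channels $(j_l,\mu_l)$, we observe the readings

$$\int_{[0,1]}\xi^{j_l}_{(i-1+t)h}\,\mu_l(dt),\qquad 1\le l\le k,\quad 1\le i\le n. \tag{2}$$

We show that these data are asymptotically equivalent to $kn$ steps of the Euler scheme of (1) with step $h/k$. The horizon $nh$ may be bounded or tend to infinity. For a Langevin equation, positions alone are thus equivalent to the Euler scheme with step $h$. Positions and velocities together are equivalent to the scheme with step $h/2$, and not to the scheme with step $h$.

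The proof has three parts.

1. A linear filter whitens the data. Its output is close in total variation to an explicit process with no hidden variable. This is an approximate form of the intertwining of Rogers and Pitman (1981), and it uses Malliavin weights as in Gobet (2001).
2. The conditional densities of this process differ from Gaussian ones by terms of order $\sqrt h$ involving $\nabla\sigma$. We predict $\nabla\sigma$ along the path by exponential weights [Cesa-Bianchi and Lugosi (2006)].
3. We remove these terms by a polynomial change of variables of Cornish–Fisher type. A feedback keeps the new path near the old one. This device is borrowed from asymptotic coupling [e.g., Hairer, Mattingly and Scheutzow (2011)].

Section 2 contains the assumptions and results. Section 3 constructs the intermediate experiment and the mapping. Section 4 contains remarks, and Section 5 the proofs. The Appendix recalls the Le Cam distance and collects auxiliary lemmas.

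## 2. Assumptions and main results

Elements of $(\mathbb R^d)^m$ are columns of $m$ blocks. Matrices built from $r$ and the channels act on the block index. Matrices of size $d\times d$, such as $\sigma(x)$, act within each block. The two actions commute.

Put $\iota=(1,0,\dots,0)^\top$, and let $A$ be the shift given by $(Ax)^0=0$ and $(Ax)^j=x^{j-1}$. The full drift of (1) is $B(x)=Ax+\iota b(x)$. The Euler scheme with step $h'$ is

$$Z_0=x_0,\qquad Z_{m+1}=Z_m+h'B(Z_m)+\iota\,\sigma(Z_m)\big(W_{(m+1)h'}-W_{mh'}\big). \tag{3}$$

Fix $K\ge1$, a nonnegative quadratic form $Q$ on $(\mathbb R^d)^{r+1}$, and a class $\Sigma$ of symmetric matrix functions. Set $\alpha_0=1/(4r+4)$. The parameter $\theta=(b,\sigma)$ ranges over a set $\Theta$ on which $\sigma\in\Sigma$ and the following conditions hold.

**(H)** The function $b$ is $K$-Lipschitz, $|B|^2\le K(1+Q)$ and $\nabla Q\cdot B\le K-Q/K$.

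**(C1)** Every $\sigma\in\Sigma$ satisfies $K^{-1}I\le\sigma\le KI$, and its derivatives of orders $1,\dots,4r+4$ are continuous and bounded by $K$.

**(C2)** There is $0<\alpha<\alpha_0$ such that, for all $R\ge1$ and $0<t\le1$, the class $\Sigma$ has a $t$-net for the supremum norm on $\{Q\le R\}$ whose log-cardinality is at most $KR^Kt^{-\alpha}$.

No entropy condition is imposed on the drift. For $r=0$ and $Q=0$, (H) describes bounded Lipschitz drifts. With a positive definite $Q$, it covers all bounded Lipschitz perturbations of a stable linear equation. In that case (C2) holds, after enlarging $K$, as soon as $\Sigma$ is bounded in $C^s$ for some $s>4d(r+1)^2$ [Kolmogorov and Tikhomirov (1961)].

Recurrence is not required. For $r=1$, one may take $Q(x)=|x^0|^2$, a friction $-\gamma x^0$ with $\gamma\in[1,2]$ unknown, any bounded Lipschitz force, and $\sigma$ smooth and periodic in the position.

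Call a channel *terminal* if its measure is the unit mass at $1$. We assume that the channels are not redundant and that they detect a constant signal.

**(S1)** Terminal channels have distinct indices $j_l$. When $d=h=1$, $b=0$ and $\sigma=1$, the Gaussian vector formed by $\xi_1$ and the nonterminal readings of the first period is nondegenerate.

**(S2)** Some channel has $j_l=r$ and $\mu_l([0,1])\ne0$.

These conditions hold for point observations of any set of components containing $\xi^r$. They also hold for $r=0$, $k=1$ and any probability measure $\mu_1$ charging $(0,1)$.

Let $\mathcal E^{h,n}$ be the experiment generated by (2), and $\mathcal G^{h',n'}$ the one generated by $(Z_m)_{m\le n'}$. Both are indexed by $\Theta$. We write $\Delta$ for the Le Cam distance.

**Theorem 2.1.** *Assume* (H), (C1)–(C2) *and* (S1)–(S2). *There are constants $C,c>0$ such that, for all $n$ and $h$,*

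$$\Delta\big(\mathcal E^{h,n},\mathcal G^{h/k,\,kn}\big)\le C\big(\sqrt{nh^2}+h^c\big).$$

The triangle inequality gives a comparison between different measurements of the same diffusion.

**Corollary 2.1.** *Assume* (H) *and* (C1)–(C2). *Consider two systems of $k$ and $k'$ channels satisfying* (S1)–(S2), *used on the same time interval with periods $h$ and $h'$. If $h/k=h'/k'$ and $nh^2\to0$, the two experiments are asymptotically equivalent.*

Neither the step nor the sampling condition can be changed.

**Theorem 2.2.** *In the setting of Theorem 2.1, suppose that there are a linear function $b_0$ and a constant matrix $\sigma_0$ such that $\Theta$ contains $(b_0,t\sigma_0)$ for all $t$ near $1$, and $(b_0+g,\sigma_0)$ for all $g$ with sufficiently small $\|g\|_\infty+\|\nabla g\|_\infty$. Fix an integer $k'\ge1$, and let $n\to\infty$ and $h\to0$. Then*

$$\Delta\big(\mathcal E^{h,n},\mathcal G^{h/k',\,k'n}\big)\to0\quad\Longleftrightarrow\quad k'=k\ \text{ and }\ nh^2\to0.$$

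## 3. Accompanying experiment and equivalence mapping

To prove Theorem 2.1, we may assume that $nh^2\le1$ and that $h$ is small. Put $\varepsilon=\sqrt h$ and $D_t=\operatorname{diag}(t^{j+1/2})_{0\le j\le r}$. Constants $C$ do not depend on $\theta,n,h$ or the time index.

Brackets $\langle\cdot\rangle$ denote expectation under a standard Gaussian law. For a polynomial $f$, we write $|f|$ for its Gaussian $L^2$ norm and $f^{(j)}$ for its Hermite component of degree $j$. If $\langle f\rangle=0$, then $\nu[f]$ is the probability law whose density with respect to the standard Gaussian law is proportional to $(1+f)_+$. For a vector field $v$, set $\delta(v)(z)=z\cdot v(z)-\operatorname{div}v(z)$.

### 3.1. Linear filtering

Append to $\xi_{ih}$ the nonterminal readings of period $i$, taken to be zero for $i=0$. Divide each block by $\varepsilon^{2j+1}$, where $j$ is the index of the component it comes from. Call the result $X_i\in(\mathbb R^d)^N$. Integrating (1) gives

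$$X_{i+1}=\Phi X_i+F_{i+1},\qquad F_{i+1}=\varepsilon^{-1}\int_{ih}^{(i+1)h}\varphi(t/h-i)\,d\xi^0_t. \tag{4}$$

The matrix $\Phi$ and the bounded function $\varphi:[0,1]\to\mathbb R^N$ depend only on $r$ and the channels. The upper left block of $\Phi$ is $e^A$, and its last $N-r-1$ columns vanish. The first $r+1$ entries of $\varphi(t)$ form the vector $e^{(1-t)A}\iota$.

By (S1), $\Gamma=\int_0^1\varphi\varphi^\top$ is invertible. Moreover $\Phi^\top\iota=\iota$ and $\Gamma\iota=\int_0^1\varphi$. The data are $SX_1,\dots,SX_n$, where $S$ selects $k$ blocks.

Define the Kalman covariances by $\Pi_0=0$ and

$$\Xi_i=\Phi\Pi_i\Phi^\top+\Gamma,\qquad \Pi_{i+1}=\Xi_i-\Xi_iS^\top(S\Xi_iS^\top)^{-1}S\Xi_i.$$

Let $\mathbf e=k^{-1/2}(1,\dots,1)^\top\in\mathbb R^k$.

**Lemma 3.1.** *There are bounded sequences of $N\times k$ matrices $J_i$ and $N\times(N-k)$ matrices $L_i$ with the following properties.*

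(a) *$L_iL_i^\top=\Pi_i$, $J_iJ_i^\top=\Xi_i-\Pi_{i+1}$ and $SL_i=0$. The matrices $SJ_i$ and $(J_i\ L_{i+1})$ are invertible.*

(b) *$J_i^\top\iota=\gamma_i\mathbf e$, where $0\le\gamma_i\le1$ and $\sum_i(1-\gamma_i)<\infty$.*

(c) *If $(\rho,w)$ is standard Gaussian, so is the pair $(u,\rho')$ defined by*

$$J_iu+L_{i+1}\rho'=\Phi L_i\rho+\Gamma^{1/2}w. \tag{5}$$

*The cross-covariance of $\rho$ and $\rho'$ has norm at most $\vartheta$, for some $\vartheta\in(0,1)$ independent of $i$.*

Starting from $\hat X_0=X_0$, set

$$U_{i+1}=(SJ_i)^{-1}S(X_{i+1}-\Phi\hat X_i),\qquad \hat X_{i+1}=\Phi\hat X_i+J_iU_{i+1}.$$

This is a parameter-free bijection between the data and $(U_1,\dots,U_n)$. Denote the law of the latter by $P_\theta$.

Let $x_i$ be $D_h$ times the first $r+1$ blocks of $\hat X_i$. If $J_i'$ consists of the first $r+1$ rows of $J_i$, then

$$x_{i+1}=e^{hA}x_i+D_hJ_i'U_{i+1}. \tag{6}$$

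Write $b_i=b(x_i)$ and $\sigma_i=\sigma(x_i)$. Define residuals $u_i$ by $u_0=U_0=0$ and

$$U_{i+1}=\varepsilon\gamma_i\mathbf e\,b_i+\sigma_iu_{i+1}. \tag{7}$$

Our bounds are expressed through the observable quantity

$$M_i=\sum_{j=0}^i(1+i-j)^{-2}\big(1+|U_j|^2+Q(x_j)\big).$$

It satisfies $M_i\ge1$, $|u_i|^2+|B(x_i)|^2\le CM_i$, and $M_j\le(1+i-j)^2M_i$ for $j\le i$.

### 3.2. An experiment without hidden variables

Let $\nabla_0$ denote differentiation in $x^0$. For $z\in\mathbb R^d$, put

$$\Omega_\sigma(x)[z]=\sigma(x)^{-1}\,\nabla_0\sigma(x)[\sigma(x)z].$$

For any linear map $\Omega$ from $\mathbb R^d$ to $d\times d$ matrices, define

$$v_\Omega(w)=\mathbb E\Big[\Gamma^{-1/2}\int_0^1\varphi(t)\,\Omega[W_t]\,dW_t\ \Big|\ \Gamma^{-1/2}\int_0^1\varphi(t)\,dW_t=w\Big].$$

The components of $v_\Omega$ are Hermite polynomials of exact degree two.

The following recursion takes inputs $(\Omega_i,u_i)_{i\ge0}$ and returns centered polynomials of degree at most three. Start from $\lambda_0=0$, put $\gamma_{-1}=1$, and set

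$$\begin{aligned}
q_i(\rho,w)&=\delta\Big(v_{\Omega_i}(w)+\Omega_i[\iota^\top L_i\rho]\,w-\gamma_{i-1}\Gamma^{-1/2}\Phi L_i\,\Omega_i[\mathbf e^\top u_i]\,\rho\Big),\\
\pi_i(u,\rho')&=\big\langle\lambda_i(\rho)+q_i(\rho,w)\mid u,\rho'\big\rangle,\qquad \kappa_i(u)=\langle\pi_i\mid u\rangle,\\
\lambda_{i+1}&=\omega\big(\varepsilon\kappa_i(u_{i+1})\big)\,\big(\pi_i(u_{i+1},\cdot)-\kappa_i(u_{i+1})\big).
\end{aligned} \tag{8}$$

Here $\delta$ acts in $w$, and the conditional expectations refer to (5). The function $\omega(t)$ equals $(1+t)^{-1}$ for $|t|\le(1-\vartheta)/2$, and $1$ otherwise.

Note that $\langle q_i\mid\rho\rangle=0$ and $q_i=q_i^{(3)}+q_i^{(2)}$. The first term is linear in $\Omega_i$, and the second is bilinear in $(\Omega_i,u_i)$.

Unless stated otherwise, the inputs are $\Omega_i=\Omega_\sigma(x_i)$ and the residuals (7). Let $\tilde P_\theta$ be the law of $(U_i)$ under which

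$$u_{i+1}\ \text{ has conditional law }\ \nu[\varepsilon\kappa_i]\ \text{ given }U_1,\dots,U_i.$$

We adjoin independent uniform variables for randomization. Let $\mathcal A_i$ be generated by all of them and by $U_1,\dots,U_i$. In Propositions 3.1, 3.3 and 3.4 and their proofs, $\mathbb E$ and $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal A_i]$ refer to $\tilde P_\theta$.

**Proposition 3.1.** *There is $\vartheta_1<1$ such that the following hold.*

(a) *For any inputs with $|\Omega_j|\le C$ and $|u_j|^2\le CM_j$,*

$$|\lambda_i|+|\pi_i|+|\kappa_i|\le C\sum_{j\le i}\vartheta_1^{i-j}(1+|u_j|^2)\le CM_i.$$

(b) *For two such sequences of inputs,*

$$|\kappa_i-\kappa_i'|\le CM_i^C\sum_{j\le i}\vartheta_1^{i-j}\big(\varepsilon+|\Omega_j-\Omega_j'|+|u_j-u_j'|\big).$$

(c) *For every $p\ge1$, all sufficiently small $h$ and all $j\le i$, we have $\mathbb E_jM_i^p\le C_pM_j^{2p}$.*

**Proposition 3.2.** *We have $\|P_\theta-\tilde P_\theta\|_{\rm TV}\le C\sqrt{nh^2}$.*

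### 3.3. Prediction of the diffusion matrix

Fix a small $c_0>0$. Exponents denoted by $C$ never depend on $c_0$, so we may assume that $Cc_0$ is as small as needed. Set

$$N_0=n\wedge\min\{i:M_i>h^{-c_0}\}.$$

By Proposition 3.1(c) and $n\le h^{-2}$, we have $\tilde P_\theta(N_0<n)\le Ch^{10}$. For $s\in\Sigma$, put

$$e_i(s)=|s(x_i)-\sigma(x_i)|+|\nabla s(x_i)-\nabla\sigma(x_i)|.$$

**Proposition 3.3.** *There are parameter-free, $\mathcal A_i$-measurable choices of a matrix $\tilde\sigma_i$ with $K^{-1}I\le\tilde\sigma_i\le KI$ and of a function $\hat\sigma_i\in\Sigma$ with the following properties. Put $e_i=e_i(\hat\sigma_i)$. For some adapted sequence $\zeta_i\in[1-\gamma_i,2]$,*

$$|\tilde\sigma_i-\sigma_i|\le C(\zeta_i+\varepsilon M_i)\qquad(i<N_0),$$

$$\mathbb E\sum_{i<N_0}\zeta_i^2\le Ch^{-\alpha-Cc_0},\qquad h\,\mathbb E\sum_{i<N_0}e_i^2\le Ch^{2\alpha_0-\alpha-Cc_0}.$$

### 3.4. The mapping

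Run (8) with the observable inputs $\Omega_{\hat\sigma_i}(x_i)$ and $\hat u_{i+1}=\tilde\sigma_i^{-1}U_{i+1}$, with $\hat u_0=0$. Denote the outputs by $\hat\lambda_i,\hat\pi_i,\hat\kappa_i$. The vector field

$$v_i=-\varepsilon\sum_{j=1}^3j^{-1}\nabla\hat\kappa_i^{(j)}$$

satisfies $\delta(v_i)=-\varepsilon\hat\kappa_i$. Let $\chi$ be a smooth compactly supported function equal to $1$ on the unit ball, and set

$$\tilde U_{i+1}=U_{i+1}+1_{\{i<N_0\}}\,\chi(\varepsilon^{1/4}\hat u_{i+1})\,\tilde\sigma_i\,v_i(\hat u_{i+1}). \tag{9}$$

For a large constant $\beta\ge1$, define the feedback

$$f_i=-M_i^2\,\iota^\top\Lambda(Z_{ki}-x_i),\qquad \Lambda^{-1}=\int_0^\infty e^{-\beta t}e^{-tA}\iota\iota^\top e^{-tA^\top}dt.$$

Starting from $Z_0=x_0$, use the $k$ blocks of $\tilde U_{i+1}$ to make $k$ steps. For $m=ki+l-1$ with $1\le l\le k$, set

$$Z_{m+1}=Z_m+\frac hk\,(AZ_m+\iota f_i)+\sqrt{\frac hk}\ \iota\,\hat\sigma_i(Z_m)\,\hat\sigma_i(x_i)^{-1}\,\tilde U^l_{i+1}. \tag{10}$$

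Call $\Psi$ the resulting map from $(U_i)_{i\le n}$ to $(Z_m^0)_{m\le kn}$. The other components of $Z$ are determined by $Z^0$, in the same way as in (3).

The correction in (9) is a Lipschitz function of $U_{i+1}$, with constant at most $C\varepsilon^{3/4}h^{-c_0}<1$. The matrices multiplying $\tilde U_{i+1}^l$ in (10) are invertible. Hence, for fixed values of the uniform variables, $\Psi$ is a triangular bijection with measurable inverse. It does not depend on $\theta$.

**Proposition 3.4.** *Let $G_\theta$ be the law of the Euler scheme with step $h/k$. For some $c>0$,*

$$\|\Psi\tilde P_\theta-G_\theta\|_{\rm TV}\le C\big(\sqrt{nh^2}+h^c\big),$$

*where the left side is averaged over the uniform variables.*

Since $\Psi$ is bijective, $\|\Psi P_\theta-G_\theta\|_{\rm TV}=\|P_\theta-\Psi^{-1}G_\theta\|_{\rm TV}$. Propositions 3.2 and 3.4 therefore bound both deficiencies, which proves Theorem 2.1.

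## 4. Concluding remarks

There is no conflict between Theorem 2.1 and the inconsistency of the Euler pseudo-likelihood: the data must first be transformed. For positions alone, with $r=k=1$, the stationary form of the linear filter is

$$U_{i+1}=-(2-\sqrt3)\,U_i+(3-\sqrt3)\,h^{-3/2}\big(\xi^1_{(i+1)h}-2\xi^1_{ih}+\xi^1_{(i-1)h}\big).$$

The corrections (9) and (10) account for the dependence of $\sigma$ on the state. All these operations and their inverses are nonanticipating, so sequential tests and stopping rules defined at the times $ih$ can also be transferred.

The drift is only required to be Lipschitz and to satisfy a stability condition. By contrast, (C1)–(C2) ask for considerably more smoothness of $\sigma$ than Genon-Catalot and Larédo (2014) need when it is known. This smoothness is used mainly to predict $\nabla\sigma$ in directions that the process explores slowly. We do not claim that the exponents are optimal. Nonlinear measurements, and hidden components driven by their own noise as in stochastic volatility models, are not covered.

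## 5. Proofs

### Proof of Lemma 3.1

In the model $d=1$, $b=0$, $\sigma=1$, the matrix $\Pi_i$ is the conditional covariance of $X_i$ given $SX_1,\dots,SX_i$. Conditioning $X_{i+1}$ on $X_1$ as well gives the covariance $\Pi_i$. Hence $\Pi_i\le\Pi_{i+1}$.

The initial states that, without noise, give zero readings in all periods form an $e^A$-invariant subspace. If it were nonzero, it would contain $(0,\dots,0,1)^\top$, which spans the only eigenspace of $e^A$. This is excluded by (S2). By the Cayley–Hamilton theorem, for $i\ge r+1$ the vector $X_i$ is then a fixed linear function of the last $r+1$ readings and the last $r+1$ variables $F_j$. Thus $(\Pi_i)$ is bounded.

Take $J_i=\Xi_iS^\top(S\Xi_iS^\top)^{-1/2}$, and factorize $\Pi_{i+1}$, whose range is $\ker S$. This gives (a). Multiplying $J_i$ on the right by an orthogonal matrix, we obtain $J_i^\top\iota=\gamma_i\mathbf e$ with $\gamma_i\ge0$. Then

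$$\gamma_i^2=1+\iota^\top\Pi_i\iota-\iota^\top\Pi_{i+1}\iota,$$

which gives (b).

Both sides of (5) have covariance $\Xi_i$. The squared norm of the cross-covariance of $(u,\rho')$ and $\rho$ is the largest eigenvalue of $I-\Xi_i^{-1/2}\Gamma\Xi_i^{-1/2}$. This is bounded away from $1$, which gives (c). ∎

### Proof of Proposition 3.1

Gaussian conditional expectation preserves the Hermite degree. By Lemma 3.1(c), the map $f(\rho)\mapsto\langle f\mid\rho'\rangle$ has norm at most $\vartheta$ on centered polynomials. Expand $\pi_i$ in products of Hermite polynomials in $u$ and in $\rho'$. Up to the factor $\omega$, the polynomial $\lambda_{i+1}^{(j)}$ is then the sum of $\langle\lambda_i^{(j)}\mid\rho'\rangle$ and of terms of two kinds:

- terms linear in $\lambda_i^{(j')}$, with $j'>j$;
- terms linear in $q_i^{(j')}$, with $j'\ge j$.

In both cases the coefficients are polynomials of degree $j'-j$ in $u_{i+1}$. Since $\omega\vartheta\le\vartheta':=2\vartheta/(1+\vartheta)<1$, we get

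$$\begin{aligned}
|\lambda^{(3)}_{i+1}|&\le\vartheta'|\lambda_i^{(3)}|+C,\\
|\lambda^{(2)}_{i+1}|&\le\vartheta'|\lambda_i^{(2)}|+C(|u_i|+|u_{i+1}|),\\
|\lambda^{(1)}_{i+1}|&\le\vartheta'|\lambda_i^{(1)}|+C\big(1+|u_i|^2+|u_{i+1}|^2+|\lambda_i^{(2)}|^2\big).
\end{aligned}$$

Solving these inequalities in turn proves (a).

The difference of two solutions satisfies a triangular system with the same diagonal contraction. Its off-diagonal coefficients are bounded by $CM_{i+1}^C$. Its source terms are bounded by $CM_{i+1}^C$ times the sum of $\varepsilon$ and the input differences, because $|\omega(t)-1|\le2|t|$. Using $M_j\le(1+i-j)^2M_i$ and enlarging $\vartheta_1<1$ proves (b).

By Lemma A.1(i), the conditional moments of $u_{i+1}$ are bounded by constants, and $|\mathbb E_iu_{i+1}|\le C\varepsilon|\kappa_i|$. Part (a) therefore gives $\mathbb E_j|\kappa_i|^p\le C_pM_j^p$. Put $Q_i=1+Q(x_i)$. By (6) and (7),

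$$x_{i+1}-x_i=hB(x_i)+\varepsilon\gamma_i\iota\sigma_i\mathbf e^\top u_{i+1}+O\big(h(h+1-\gamma_i)Q_i^{1/2}+h\varepsilon|u_{i+1}|\big).$$

Taylor's formula, (H) and Young's inequality yield, for small $h$ and some $c>0$,

$$\mathbb E_iQ_{i+1}^p\le\big(1-ch+Ch(1-\gamma_i)\big)Q_i^p+Ch(1+|\kappa_i|)^{2p}.$$

Since $\sum_i(1-\gamma_i)<\infty$, iteration gives $\mathbb E_jQ_i^p\le CM_j^{2p}$. Minkowski's inequality gives (c). ∎

### Proof of Proposition 3.2

We first expand the law of the noise over one period. Below, $H$ is the Hellinger distance.

**Lemma 5.1.** *Let $\xi$ start from $y$, and put $w^*=\sigma(y)^{-1}\Gamma^{-1/2}(F_1-\varepsilon\Gamma\iota b(y))$. Then*

$$H\big(\operatorname{Law}(w^*),\ \nu[\varepsilon\delta(v_{\Omega_\sigma(y)})]\big)\le Ch(1+|B(y)|)^2.$$

*Proof.* Put $a=\varepsilon(1+|B(y)|)$. We may assume that $a\le1$. Replace $b$ by the constant $b(y)$. The modified process moves by $O(a)$ in every $L^p$ during the period. By Girsanov's formula, the replacement costs at most $Cha^2\le Ca^4$ in relative entropy.

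After rescaling time, the modified process is $y_t+D_hV_t^1$. Here $y_t$ is deterministic with $|y_t-y|\le Ca^2$, and for $s\in[0,1]$ the process $V^s$ solves

$$dV_t^s=AV_t^s\,dt+\iota\sigma_t^s\,dW_t,\qquad \sigma_t^s=\sigma\big(y+s(y_t-y+D_hV_t^s)\big),\qquad V_0^s=0.$$

Set $w^s=\sigma(y)^{-1}\Gamma^{-1/2}\int_0^1\varphi(t)\sigma_t^s\,dW_t$. Then $w^0$ is standard Gaussian, and $w^1$ is the modified version of $w^*$. Each derivative in $s$ brings a factor of order $a$. The usual moment estimates for derivatives of stochastic equations [Nualart (2006), Section 2.2] therefore give, in Malliavin–Sobolev norms,

$$\|w^s-w^0\|_{3,p}+\|\partial_sw^s\|_{2,p}\le C_pa,\qquad \|\partial_s^2w^s\|_{1,p}\le C_pa^2.$$

Let $\chi_s\in[0,1]$ be a smooth function of the Malliavin matrix of $w^s$, equal to $1$ near the identity and to $0$ at distance at least $1/2$ from it. Let $p_s$ be the density of the measure $\mathbb E[\chi_s^4;\,w^s\in\cdot\,]$. Then $p_0$ is the standard Gaussian density, and $1-\int p_1\le Ca^4$ by Markov's inequality.

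For a test function $f$, differentiate $\mathbb E[\chi_s^4f(w^s)]$ and integrate by parts on Wiener space. The inverse Malliavin matrix is bounded where $\chi_s\ne0$, so

$$\partial_s^j\int fp_s=\mathbb E\big[f(w^s)\chi_s^{4-j}\Upsilon_j\big],\qquad \|\Upsilon_j\|_4\le Ca^j,\qquad j=1,2.$$

The conditional Hölder inequality gives

$$\int\frac{(\partial_s^2p_s)^2}{p_s}+\int\frac{(\partial_sp_s)^4}{p_s^3}\le Ca^4.$$

Apply Taylor's formula in $s$ to $(p_s+tp_0)^{1/2}$ and let $t\downarrow0$. This yields

$$\big\|\sqrt{p_1}-\sqrt{p_0}\,\big(1+\tfrac12\delta(v)\big)\big\|_{L^2}\le Ca^2,\qquad v(w)=\mathbb E\big[\partial_sw^s|_{s=0}\mid w^0=w\big].$$

The variable $\partial_sw^s|_{s=0}$ belongs to the first two Wiener chaoses. Up to $O(a^2)$ in $L^2$, it equals $\varepsilon\Gamma^{-1/2}\int_0^1\varphi(t)\Omega_\sigma(y)[W_t]\,dW_t$. Thus $v$ is a polynomial of degree at most two with $|v-\varepsilon v_{\Omega_\sigma(y)}|\le Ca^2$. Lemma A.1(ii) concludes. ∎

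*Step 1: hidden variables.* Since $S(X_i-\hat X_i)=0$, we can define $\rho_i$ for $i\ge1$ by

$$X_i-\hat X_i=\varepsilon\Pi_i\iota\,b_{i-1}+L_i\sigma_{i-1}\rho_i.$$

Let $\rho_0$ be an independent standard Gaussian vector, and put $x_{-1}=x_0$. Define $w_{i+1}$ so that $(u_{i+1},\rho_{i+1})$ and $(\rho_i,w_{i+1})$ are related by (5). Lemma 3.1 gives

$$\gamma_iJ_i\mathbf e+\Pi_{i+1}\iota=\Xi_i\iota=\Phi\Pi_i\iota+\Gamma\iota.$$

Combining this with (4) and (7), we find

$$\sigma_i\Gamma^{1/2}w_{i+1}=F_{i+1}-\varepsilon\Gamma\iota b_i+\varepsilon\Phi\Pi_i\iota(b_{i-1}-b_i)+\Phi L_i(\sigma_{i-1}-\sigma_i)\rho_i. \tag{11}$$

Put $y=\xi_{ih}$ and $R_i=M_i(1+|\rho_i|)$. Both $|b(y)-b_i|$ and $|b_{i-1}-b_i|$ are at most $C\varepsilon R_i$. Taylor's formula gives

$$\begin{aligned}
\sigma_i^{-1}\sigma(y)&=I+\varepsilon\Omega_i[\iota^\top L_i\rho_i]+O(hR_i^C),\\
\sigma_i^{-1}\sigma_{i-1}&=I-\varepsilon\gamma_{i-1}\Omega_i[\mathbf e^\top u_i]+O(hR_i^C).
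\end{aligned}$$

Given the past, (11) expresses $w_{i+1}$ as an affine function of the variable $w^*$ of Lemma 5.1. By that lemma and Lemma A.1(ii) and (iv), the conditional law of $w_{i+1}$ is within Hellinger distance $ChR_i^C$ of $\nu[\varepsilon q_i(\rho_i,\cdot)]$. It is therefore also within $ChR_i^C$ of

$$\nu\big[\varepsilon\,\omega(\varepsilon\lambda_i(\rho_i))\,q_i(\rho_i,\cdot)\big]. \tag{12}$$

*Step 2: the modified process.* Let $P'$ be the law under which (12) is exactly the conditional law of $w_{i+1}$. We claim that, for every $p$, the $P'$-law of $(u_1,\dots,u_i,\rho_i)$ is within total variation distance $C_p\,i\,\varepsilon^p$ of

$$\tilde P_\theta(du_1,\dots,du_i)\ \nu[\varepsilon\lambda_i](d\rho_i). \tag{13}$$

The claim holds for $i=0$. Fix $u_1,\dots,u_i$, draw $\rho$ from $\nu[\varepsilon\lambda_i]$, and then draw $w$ from (12). By Lemma A.1(iii), the joint law is within $C_p(\varepsilon M_i)^p$ of the signed measure with Gaussian density $1+\varepsilon(\lambda_i+q_i)$. The image of this signed measure under (5) has Gaussian density $1+\varepsilon\pi_i$.

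By the same lemma and (8), this image is within $C_p(\varepsilon M_i)^p$ of the law obtained by drawing $u_{i+1}$ from $\nu[\varepsilon\kappa_i]$ and then $\rho_{i+1}$ from $\nu[\varepsilon\lambda_{i+1}]$. Integrating under $\tilde P_\theta$ and using Proposition 3.1(c) proves the claim by induction.

All moments of $R_i$ are bounded under (13). Take $p=20$ and recall that $n\le h^{-2}$. The claim gives

$$\mathbb E_{P'}\min(2,Ch^2R_i^C)\le Ch^2.$$

By Step 1 and Lemma A.2, the true law of $(\rho_0,w_1,\dots,w_n)$ is within $C\sqrt{nh^2}$ of $P'$. Taking the marginal of $(U_i)$ and applying the claim once more completes the proof. ∎

### Proof of Proposition 3.3

Let $\Sigma_h\subset\Sigma$ be an $h$-net on $\{Q\le2h^{-c_0}\}$ with $\log|\Sigma_h|\le Ch^{-\alpha-Cc_0}$. By (C1) and interpolation, some $s^*\in\Sigma_h$ satisfies $|s^*-\sigma|\le h$ and $|\nabla s^*-\nabla\sigma|\le C\varepsilon$ on $\{Q\le h^{-c_0}\}$.

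*Step 1: the value of $\sigma$.* For $s\in\Sigma_h$, run (8) with inputs $\Omega_s(x_j)$ and $s(x_{j-1})^{-1}U_j$, and call the output $\kappa_i^s$. Using the first blocks of $u$ and $U$, set

$$a_i(s)=s(x_i)\big\langle u^1(u^1)^\top(1+\varepsilon\kappa_i^s(u))\big\rangle s(x_i),\qquad a_i^*=\mathbb E_i\big[U^1_{i+1}(U^1_{i+1})^\top\big].$$

Let $i<N_0$. By (7) and Lemma A.1(i),

$$a_i^*=\sigma_i\big\langle u^1(u^1)^\top(1+\varepsilon\kappa_i(u))\big\rangle\sigma_i+O(hM_i^2).$$

Moreover, $e_j(s)\le e_i(s)+C|x_i-x_j|\le e_i(s)+C\varepsilon(1+i-j)^CM_i$ for $j\le i$. Proposition 3.1(b) thus gives

$$\big|a_i(s)-a_i^*-(s^2-\sigma^2)(x_i)\big|\le CM_i^C\big(h+\varepsilon e_i(s)\big). \tag{14}$$

In particular, $|a_i(s^*)-a_i^*|\le Ch^{1-Cc_0}$.

Project the predictions $a_i(s)$ and the outcomes $U^1_{i+1}(U^1_{i+1})^\top$ on the Euclidean ball of radius $h^{-c_0}$. Before $N_0$, this leaves the predictions unchanged, and it changes the conditional mean of the outcome by $O(h)$. Let $\tilde a_i$ be the forecast of Lemma A.3(a).

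Apply the regret bound at time $N_0$ and take expectations. The conditional variances of the outcomes cancel, and we obtain

$$\mathbb E\sum_{i<N_0}|\tilde a_i-a_i^*|^2\le Cnh^{2-Cc_0}+Ch^{-2c_0}\log|\Sigma_h|\le Ch^{-\alpha-Cc_0}. \tag{15}$$

Let $\tilde\sigma_i^2$ be the projection of $\tilde a_i$ on $\{a:K^{-2}I\le a\le K^2I\}$, and put

$$\zeta_i=\min(1,|\tilde a_i-a_i^*|)+1-\gamma_i.$$

The assertions on $\tilde\sigma_i$ and $\zeta_i$ follow.

*Step 2: a delayed prediction.* Put $m=\lceil h^{2\alpha_0-1}\rceil$ and $\tau=mh$. Then

$$\tau\asymp h^{2\alpha_0},\qquad m\asymp\tau^{-2r-1},\qquad \tau^{4r+4}\asymp h^2.$$

Give $s\in\Sigma_h$ the observable loss $l_i(s)=\min(1,m|a_i(s)-\tilde a_i|^2)$. Draw $\hat\sigma_i$ with probabilities proportional to

$$\exp\big(-l_{i-m}(s)-l_{i-2m}(s)-\cdots\big),$$

omitting negative indices. Then $\hat\sigma_i$ is $\mathcal A_{i-m}$-measurable. As in Weinberger and Ordentlich (2002), we apply Lemma A.3(b) separately to each residue class modulo $m$. Together with (15), this gives

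$$\mathbb E\sum_{i<N_0}l_i(\hat\sigma_i)\le Cmh^{-\alpha-Cc_0}.$$

Write $g_i=\hat\sigma_i^2-\sigma^2$. By (14) and (15),

$$\mathbb E\sum_{i<N_0}\min\big(1,m|g_i(x_i)|^2\big)\le Cmh^{-\alpha-Cc_0}+C\tau h^{-Cc_0}\,\mathbb E\sum_{i<N_0}e_i^2. \tag{16}$$

*Step 3: from values to gradients.* Let $j=i-m\ge0$. We show that, on $\{j<N_0\}$,

$$\mathbb E_je_i^2\le C\,\mathbb E_j\min\big(1,m|g_i(x_i)|^2\big)+Cmh^2. \tag{17}$$

Put $y=e^{\tau A}x_j$ and $V=D_\tau^{-1}(x_i-y)$. By (6),

$$V=\sum_{l=j}^{i-1}e^{(i-1-l)A/m}\,D_{1/m}J_l'\,U_{l+1}.$$

The conditional mean of $U_{l+1}$ is $O(\varepsilon M_l)$. Its conditional covariance is $I\otimes\sigma_l^2+O(\varepsilon M_l)$, and its centered conditional moments are bounded. By Proposition 3.1(c), the means contribute $O(\sqrt\tau\,h^{-Cc_0})=o(1)$ to $V$, in conditional $L^{8r+8}$ norm.

Burkholder's inequality now gives $\mathbb E_j|V|^{8r+8}\le C$, and similarly $\mathbb E_j|x_l-x_j|^2\le C\tau$. By the martingale central limit theorem, the conditional law of $V$ approaches the centered Gaussian law with covariance

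$$\Big(\int_0^1e^{tA}\iota\iota^\top e^{tA^\top}dt\Big)\otimes\sigma_j^2.$$

This holds along every sequence of parameters, times and histories with $h\to0$. These covariances range over a compact set of invertible matrices, and the zero set of a nonzero polynomial is Lebesgue null. A subsequence argument therefore gives $c>0$ such that, for small $h$,

$$\tilde P_\theta\big(|T(V)|\ge c|T|\ \big|\ \mathcal A_j\big)\ge c$$

for all matrix-valued polynomials $T$ of degree at most $4r+3$. Hence

$$\min(1,|T|^2)\le C\,\mathbb E_j\min(1,|T(V)|^2).$$

Take for $T$ the Taylor polynomial of degree $4r+3$ at $0$ of $z\mapsto\sqrt m\,g_i(y+D_\tau z)$. It is $\mathcal A_j$-measurable. The remainder at $V$ has conditional second moment at most $Cm\tau^{4r+4}\le Cmh^2$.

The matrix square root is smooth, so $e_i\le C(|g_i(x_i)|+|\nabla g_i(x_i)|)$. Since $e_i$ and $m^{-1/2}D_\tau^{-1}$ are bounded, Taylor's formula gives

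$$\mathbb E_je_i^2\le C\min(1,|T|^2)+C\tau^{4r+3}.$$

As $\tau^{4r+3}\le Cmh^2$, this proves (17).

Now sum (17) over $i$. The first $m$ indices contribute at most $Cm$, and the event $\{N_0<n\}$ contributes at most $Ch^8$. Insert (16), and absorb its last term using $\tau h^{-Cc_0}\to0$. We get $\mathbb E\sum_{i<N_0}e_i^2\le Cmh^{-\alpha-Cc_0}$, as required. ∎

### Proof of Proposition 3.4

Put $\ell_i=\langle\hat\lambda_i(\rho)\,\iota^\top L_i\rho\rangle$, so that $|\ell_i|\le CM_i$. With $\|x\|_\Lambda^2=x\cdot\Lambda x$, define

$$E_i=Z_{ki}-x_i-h\iota\sigma_i\ell_i,\qquad Y_i=1+h^{-1}\|E_i\|_\Lambda^2,\qquad N_1=N_0\wedge\min\{i:Y_i>h^{-\alpha_0}\}.$$

All conditional estimates below are made on $\{i<N_1\}$. We write $O_i(a)$ for a variable whose conditional $L^p$ norm is at most $C_pM_i^Ca$ for each $p$.

From (7), (9) and Propositions 3.1 and 3.3,

$$|\tilde U_{i+1}-\sigma_iu_{i+1}|\le C\varepsilon M_i(1+|u_{i+1}|^2),\qquad \hat u_{i+1}=u_{i+1}+O_i(\varepsilon+\zeta_i).$$

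In particular, $\tilde U_{i+1}$ has bounded conditional moments and $|\mathbb E_i\tilde U_{i+1}|\le C\varepsilon M_i$. The cutoff in (9) equals $1$ outside an event of conditional probability $O(h^p)$, for every $p$.

*Step 1: the equation for $E_i$.* Set $T_i=\hat\sigma_i(x_i+E_i)\hat\sigma_i(x_i)^{-1}-I$, so that $|T_i|\le C|E_i|$. Subtracting (6) from (10) gives

$$\begin{aligned}
E_{i+1}-E_i={}&hAE_i-hM_i^2\iota\iota^\top\Lambda E_i+\varepsilon\iota T_i\mathbf e^\top\tilde U_{i+1}\\
&+\iota(R^1+R^2+R^3)+O_i(h\varepsilon),
\end{aligned} \tag{18}$$

where

$$\begin{aligned}
R^1&=\varepsilon(1-\gamma_i)\,\mathbf e^\top\tilde U_{i+1},\\
R^2&=\varepsilon\gamma_i\mathbf e^\top(\tilde U_{i+1}-U_{i+1})-h(\sigma_{i+1}\ell_{i+1}-\sigma_i\ell_i),\\
R^3&=\sqrt{h/k}\,\sum_{l=1}^k\big(\hat\sigma_i(Z_{ki+l-1})-\hat\sigma_i(Z_{ki})\big)\hat\sigma_i(x_i)^{-1}\tilde U_{i+1}^l.
\end{aligned}$$

We claim that each of these three terms satisfies

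$$R=O_i(h+\varepsilon\zeta_i),\qquad |\mathbb E_iR|\le CM_i^C\,h(\varepsilon+\zeta_i). \tag{19}$$

For $R^1$, this follows from $1-\gamma_i\le\zeta_i$.

Up to $O_i(h\varepsilon)$, the term $R^3$ is $h$ times a sum of bounded, $\mathcal A_i$-measurable bilinear forms in distinct blocks of $u_{i+1}$. These forms have Gaussian mean zero, so Lemma A.1(i) gives (19).

For $R^2$, let $\psi(u)=\langle\hat\pi_i(u,\rho')\,\iota^\top L_{i+1}\rho'\mid u\rangle$. By (8), $\ell_{i+1}=\psi(u_{i+1})+O_i(\varepsilon+\zeta_i)$. Hence

$$R^2=\varepsilon\sigma_i\big[\gamma_i\mathbf e^\top v_i-\varepsilon(\psi-\ell_i)\big](u_{i+1})+O_i\big(h(\varepsilon+\zeta_i)\big).$$

The first row of (5) reads

$$\gamma_i\mathbf e^\top u+\iota^\top L_{i+1}\rho'=\iota^\top L_i\rho+\iota^\top\Gamma^{1/2}w.$$

Multiply it by $\hat\lambda_i+\hat q_i$, where $\hat q_i$ is given by (8) with the observable inputs, and take Gaussian means. Since $\hat q_i^{(1)}=0$, we obtain

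$$\gamma_i\langle\hat\kappa_i\,\mathbf e^\top u\rangle+\langle\psi\rangle=\ell_i.$$

Also $\langle v_i\rangle=-\varepsilon\langle\hat\kappa_i\,u\rangle$. The polynomial in square brackets therefore has Gaussian mean zero. Its norm is at most $C\varepsilon M_i$, and Lemma A.1(i) again gives (19).

*Step 2: stability.* The definition of $\Lambda$ implies

$$\Lambda A+A^\top\Lambda=\Lambda\iota\iota^\top\Lambda-\beta\Lambda,\qquad \Lambda=\beta\operatorname{diag}(\beta^j)\,\Lambda_1\operatorname{diag}(\beta^j),$$

where $\Lambda_1$ is the matrix for $\beta=1$. Let $C_*$ denote constants independent of $\beta$. The second identity gives

$$(1+\iota^\top\Lambda\iota)\,|x|^2\le C_*\|x\|_\Lambda^2.$$

The first three terms of (18) contribute to $2E_i\cdot\Lambda\,\mathbb E_i(E_{i+1}-E_i)$ at most

$$-\beta h\|E_i\|_\Lambda^2-hM_i^2|\iota^\top\Lambda E_i|^2+C_*hM_i|\iota^\top\Lambda E_i|\,|E_i|\le-(\beta-C_*)\,h\|E_i\|_\Lambda^2.$$

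For small $h$, the $\Lambda$-norm of their sum has conditional $L^p$ norm at most $C_*\varepsilon\|E_i\|_\Lambda$, with $C_*$ depending on $p$. Together with (19) and Young's inequality, this yields

$$\begin{aligned}
\mathbb E_i(Y_{i+1}-Y_i)&\le-(\beta-C_*)\,hY_i+CM_i^C(h+\zeta_i^2),\\
\mathbb E_i|Y_{i+1}-Y_i|^j&\le C_*hY_i^j+CM_i^CY_i^{j-1}(h+\zeta_i^2),\qquad 2\le j\le8r+8.
\end{aligned}$$

Fix $\beta$ sufficiently large. The binomial formula and Young's inequality give, for integers $2\le p\le8r+8$,

$$\mathbb E_iY_{i+1}^p\le(1-h)Y_i^p+ChM_i^C+CM_i^CY_i^{p-1}\zeta_i^2.$$

Sum up to $N_1$ and use Propositions 3.1(c) and 3.3. We obtain

$$\mathbb EY_{N_1}^p+h\,\mathbb E\sum_{i<N_1}Y_i^p\le C\big(1+nh+h^{-(p-1)\alpha_0-\alpha-Cc_0}\big).$$

Choose $c_0$ small enough that $\alpha+Cc_0<\alpha_0$ for all the exponents that occur. We use this bound twice: with $p=8r+8=2/\alpha_0$ and Markov's inequality, and then with $p=3$. Since $nh\le h^{-1}$ and $3\alpha_0<1$, there is $c>0$ such that

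$$\tilde P_\theta(N_1<n)\le Ch^c,\qquad h^2\,\mathbb E\sum_{i<N_1}Y_i^3\le C(nh^2+h^c). \tag{20}$$

*Step 3: comparison of the transitions.* Consider the variable $\sigma_i^{-1}(\tilde U_{i+1}-\varepsilon\gamma_i\mathbf eb_i)$. Where the cutoff equals $1$, it has the form $u_{i+1}+v'(u_{i+1})$, for a quadratic field $v'$ satisfying

$$|v'-v_i|\le CM_i^C\,\varepsilon(\varepsilon+\zeta_i).$$

Recall that $\delta(v_i)=-\varepsilon\hat\kappa_i$. By Lemma A.1(ii) and (iv), the conditional law of $\tilde U_{i+1}$ is within Hellinger distance

$$C\varepsilon|\hat\kappa_i-\kappa_i|+CM_i^C\varepsilon(\varepsilon+\zeta_i)$$

of the Gaussian law $N(\varepsilon\mathbf eb_i,\ I\otimes\sigma_i^2)$.

Suppose now that $\tilde U_{i+1}$ has exactly this Gaussian law. Then the $k$ steps (10) are conditionally Gaussian. The step from a point $z$ has drift and diffusion factor

$$f_i+\hat\sigma_i(z)\hat\sigma_i(x_i)^{-1}b_i\qquad\text{and}\qquad\hat\sigma_i(z)\hat\sigma_i(x_i)^{-1}\sigma_i.$$

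The first differs from $b(z)$ by at most $|f_i|+CM_i|z-x_i|$. The second agrees with $\sigma(z)$ at $z=x_i$, so it differs from $\sigma(z)$ by at most $C(e_i|z-x_i|+|z-x_i|^2)$.

Along these steps, the conditional $L^4$ norm of $z-x_i$ is at most $C\sqrt{hY_i}$, and $|f_i|\le CM_i^2\sqrt{hY_i}$. The formula for the relative entropy of Gaussian laws bounds the total entropy of the $k$ steps, relative to the Euler transitions, by $C(he_i^2Y_i+h^2M_i^CY_i^2)$.

Let $H_i$ be the Hellinger distance between the actual conditional law of the $k$ steps and the Euler law. We have shown that

$$H_i^2\le C\big(h|\hat\kappa_i-\kappa_i|^2+hM_i^C\zeta_i^2+he_i^2Y_i+h^2M_i^C+h^2Y_i^3\big).$$

By Proposition 3.1(b), there is $\vartheta_2<1$ such that

$$|\hat\kappa_i-\kappa_i|^2\le CM_i^C\sum_{j\le i}\vartheta_2^{i-j}(h+e_j^2+\zeta_j^2).$$

In the terms containing $e_j$ or $\zeta_j$, use $M_i\le h^{-c_0}$, $Y_i\le h^{-\alpha_0}$ and Proposition 3.3. In the other terms, use Proposition 3.1(c) and (20). This gives

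$$\mathbb E\sum_{i<N_1}H_i^2\le C\big(nh^2+h^c+h^{\alpha_0-\alpha-Cc_0}\big).$$

Because $\Psi$ is a triangular bijection, $\mathcal A_i$ is also generated by the uniform variables and $Z_0,\dots,Z_{ki}$. Lemma A.2 and (20) complete the proof. ∎

### Proof of Theorem 2.2

Sufficiency is Theorem 2.1. For necessity, we use that asymptotic equivalence preserves the total variation and Hellinger distances between the laws attached to any two parameters.

*The step.* Suppose that $nh^2\to0$, and compare $(b_0,\sigma_0)$ with $(b_0,t\sigma_0)$ for $t=1+n^{-1/2}$. In $\mathcal G^{h/k',k'n}$, their Hellinger affinity is

$$\Big(\frac{2t}{1+t^2}\Big)^{k'nd/2}\longrightarrow e^{-k'd/4}.$$

By Theorem 2.1, the limit in $\mathcal E^{h,n}$ is $e^{-kd/4}$. Equivalence therefore forces $k'=k$.

*The sampling condition.* Suppose that $nh^2$ is bounded below along a subsequence. Let $\mathbf 1$ be the first basis vector of $\mathbb R^d$. For small fixed $s>0$, put

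$$g(x)=a\,\sigma_0\mathbf 1\,\sin\Big(\frac{\mathbf 1\cdot x^0}{s\varepsilon}\Big),\qquad a=\frac{c_1s}{\sqrt{nh}}.$$

Then $a\to0$ and $\|\nabla g\|_\infty\le Cc_1/\sqrt{nh^2}$. For a small $c_1$ independent of $s$, the pair $(b_0+g,\sigma_0)$ eventually belongs to $\Theta$. We compare it with $(b_0,\sigma_0)$, taking expectations under the latter.

For the Euler scheme, the likelihood ratio is the stochastic exponential of a martingale whose quadratic variation is at most $c_1^2s^2$. Let $\mathsf M$ be the terminal value of this martingale. For small $s$, the squared sine has mean at least $1/4$ at every grid point after the first. Thus $\|\mathsf M\|_2\ge c_1s/3$ and $\|\mathsf M\|_4\le Cs$, and interpolation gives $\|\mathsf M\|_1\ge cs$. The likelihood ratio differs from $1+\mathsf M$ by $O(s^2)$ in $L^2$. The total variation distance is therefore at least $c_2s$, with $c_2>0$ independent of small $s$.

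For the diffusion, it suffices to bound the distance between the laws of the Markov chain $(X_i)$, which determines the data. Condition on the state at the start of a period, and rescale the period to $[0,1]$. The likelihood ratio of the path is

$$1+a\varepsilon\mathsf I+O_{L^2}(a^2h),\qquad \mathsf I=\int_0^1\sin\big((m_t+V_t)/s\big)\,d(\mathbf 1\cdot W_t),$$

where $m_t$ is deterministic and $V$ is a centered Gaussian process. Since $b_0$ is linear, the next value of $X$ generates the same $\sigma$-field as a standard Gaussian vector $w=(\int_0^1\phi_l\cdot dW)_{l\le Nd}$. Neither $V$ nor $w$ depends on the initial state.

As $h\to0$, $\operatorname{Var}(V_t\mid w)$ converges uniformly to a positive multiple of the squared $L^2$ distance from $1_{[0,t]}$ to the span of the entries of $\varphi$. This limit is continuous. It has finitely many zeros, because the indicators with $t>0$ are linearly independent. Hence, outside a set $O\subset[0,1]$ of arbitrarily small measure, the conditional variance is at least some $v>0$ for small $h$.

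The part of $\mathsf I$ over $O$ has $L^2$ norm at most $|O|^{1/2}$. By Gaussian integration by parts, the conditional expectation of the other part given $w$ is $\delta(F)$, where

$$F_l(w)=\int_{O^c}\mathbf 1\cdot\phi_l(t)\ \mathbb E\big[\sin((m_t+V_t)/s)\mid w\big]\,dt.$$

Both $F$ and $\nabla F$ are bounded by $Cs^{-1}e^{-v/(2s^2)}$. Therefore

$$\limsup_{h\to0}\ \sup_m\ \|\mathbb E[\mathsf I\mid w]\|_2\le\eta(s),\qquad\text{where }\eta(s)\to0\text{ as }s\to0.$$

The Hellinger distance between the transitions is at most $a\varepsilon(\eta(s)+o(1))+Ca^2h$. By Lemma A.2, the total variation distance between the two chains is at most $Cs\,\eta(s)+o(1)$. For a sufficiently small fixed $s$, this is eventually below $c_2s/2$. The experiments are therefore not asymptotically equivalent. ∎

## Appendix

For experiments $\mathcal E=(P_\theta)$ and $\mathcal G=(G_\theta)$, the deficiency of $\mathcal E$ with respect to $\mathcal G$ is

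$$\inf_{\mathsf K}\ \sup_\theta\ \|\mathsf KP_\theta-G_\theta\|_{\rm TV},$$

where $\mathsf K$ ranges over Markov kernels. The distance $\Delta$ is the larger of the two deficiencies. We use $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Total variation is at most $H$, and $H^2$ is at most the relative entropy.

**Lemma A.1.** *Let $\mathcal N$ be the standard Gaussian law in a fixed dimension, and let $f,g$ be centered polynomials of degree at most three.*

(i) *We have $\nu[f]\le C(1+|z|)^3\mathcal N$. For all $p\ge1$ and $q\ge0$,*

$$\int(1+|z|)^q\,d\big|\nu[f]-(1+f)\mathcal N\big|\le C_{p,q}|f|^p.$$

(ii) *The square root of $d\nu[f]/d\mathcal N$ is within $C|f|^2$ of $1+f/2$ in $L^2(\mathcal N)$. Consequently,*

$$H(\nu[f],\nu[g])\le C(|f-g|+|f|^2+|g|^2).$$

(iii) *Write $f=f(y,z)$ and $\bar f=\langle f\mid y\rangle$. Draw $y$ from $\nu[\bar f]$, and then $z$ from $\nu\big[\omega(\bar f(y))(f(y,\cdot)-\bar f(y))\big]$. The joint law is within $C_p|f|^p$ of $(1+f)\mathcal N$ in total variation, for every $p\ge1$.*

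(iv) *Let $v$ be a polynomial vector field of degree at most two, and let $a\ge|f|+|v|$. If a measurable map $T$ equals $z+v(z)$ for $|z|\le a^{-1/8}$, then*

$$H\big(T\nu[f],\ \nu[f+\delta(v)]\big)\le Ca^2.$$

*Proof.* By equivalence of norms, $\langle(1+f)_+\rangle\ge\max(1,\langle f_+\rangle)\ge c(1+|f|)$. This gives the first bound in (i). For the other assertions, we may assume that $|f|$, or $a$, is small.

On the ball of radius $|f|^{-1/8}$, the polynomial $f$ is uniformly small. Outside this ball, Gaussian integrals of polynomials are $O(|f|^p)$ for every $p$. This proves (i). Part (ii) follows from the inequality $|\sqrt{(1+t)_+}-1-t/2|\le t^2$.

On the same ball, the density in (iii) equals

$$(1+\bar f)\Big(1+\frac{f-\bar f}{1+\bar f}\Big)=1+f,$$

up to normalizing factors $1+O(|f|^p)$. Both measures have total mass one, and (iii) follows.

In (iv), $T$ is a diffeomorphism from the ball of radius $a^{-1/8}$ onto a set containing the ball of half that radius. On this smaller ball, the change of variables formula shows that the image of the restricted measure has Gaussian density

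$$1+f(z)+\delta(v)(z)+O\big(a^2(1+|z|)^6\big).$$

The remaining mass is $O(a^p)$ for every $p$. Take square roots and apply (ii). ∎

The next lemma is a discrete form of the bound by the Hellinger process [Jacod and Shiryaev (2003), Section V.4].

**Lemma A.2.** *Let $P,P'$ be laws of $(y_0,\dots,y_n)$ with the same initial marginal. Let $H_i$ be the Hellinger distance between their conditional laws of $y_{i+1}$ given $y_0,\dots,y_i$. For every stopping time $\mathsf N\le n$,*

$$\|P-P'\|_{\rm TV}\le C\Big(\mathbb E_P\sum_{i<\mathsf N}H_i^2\Big)^{1/2}+P(\mathsf N<n).$$

*Proof.* Put $s=\sum_{i<\mathsf N}H_i^2$, and suppose first that $s\le1$. Let $P''$ follow the transitions of $P'$ until $\mathsf N$, and those of $P$ afterwards. Let $L$ be the density of its absolutely continuous part with respect to $P$, and put $H=H(P,P'')$. Successive conditioning gives

$$\mathbb E_P\Big[\sqrt L\prod_{i<\mathsf N}(1-H_i^2/2)^{-1}\Big]=1.$$

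The product is at most $1+s$. Hence

$$H^2/2=1-\mathbb E_P\sqrt L\le\mathbb E_P[s\sqrt L]\le\mathbb E_Ps+H\sqrt{\mathbb E_Ps},$$

so that $H\le3\sqrt{\mathbb E_Ps}$. Moreover, $\|P''-P'\|_{\rm TV}\le P''(\mathsf N<n)\le P(\mathsf N<n)+H$.

In general, stop also just before the sum exceeds $1$. This increases the stopping probability by at most $\min(1,\mathbb E_Ps)$. ∎

Finally, we recall two deterministic bounds [Cesa-Bianchi and Lugosi (2006), Proposition 3.1 and Theorem 2.4]. Both hold at every time.

**Lemma A.3.** *Consider $\mathsf n$ experts.*

(a) *Suppose that predictions and outcomes lie in a Euclidean ball of radius $R$. Average the predictions with weights proportional to $\exp(-\text{past squared loss}/(8R^2))$. The cumulative squared loss of this forecast exceeds that of any expert by at most $8R^2\log\mathsf n$.*

(b) *Suppose that losses lie in $[0,1]$, and use weights proportional to $\exp(-\text{past loss})$. The cumulative weighted mean loss is at most $2\log\mathsf n$ plus twice the cumulative loss of any expert.*
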